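\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Dr}{Dr}
\newcommand{\DDr}{\Delta\text{-}\!\Dr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\title{Valuated Delta Matroids from Semidefinite Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

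\begin{document}

\begin{abstract}
Cheung, Chin, Liu and Vinzant showed that the principal minors of a Hermitian or skew-Hermitian matrix over a valued field give a valuated $\Delta$-matroid, and made three conjectures about perturbations of rank one. We prove these conjectures, and determine exactly which forms, of any rank and over any valued division ring, can serve as the perturbation. We extend the positive result to flag varieties of semisimple groups over complete fields. We also show that the space of valuated $\Delta$-matroids on $n$ elements has dimension $2^{n-1}+\Theta(2^n/n)$.
\end{abstract}

\maketitle

A real function on the vertices of a polytope induces a regular subdivision of the polytope. Valuated matroids \cite{DW92} are the functions on a hypersimplex for which every cell is a matroid polytope, and the basic examples are the valuations of the maximal minors of a matrix. Cheung, Chin, Liu and Vinzant \cite{CCLV} studied the corresponding notion for the cube. They call $p:\{0,1\}^n\to\R\cup\{\infty\}$ a \emph{valuated $\Delta$-matroid} if the endpoints of each edge of its subdivision differ in at most two coordinates. This includes the valuated even $\Delta$-matroids of Wenzel \cite{Wenzel} and Rinc\'on \cite{Rincon}.

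Let $K$ be a field with a nonarchimedean valuation $\nu$ and an involution preserving $\nu$. The main theorem of \cite{CCLV} says that the valuations of the principal minors of a Hermitian or skew-Hermitian matrix over $K$ form a valuated $\Delta$-matroid. Its unvaluated ancestors are due to Bouchet \cite{Bouchet} and Br\"and\'en \cite{Branden}. Three extensions are conjectured in \cite{CCLV}. Conjecture 6.13 concerns a skew-Hermitian matrix plus a Hermitian matrix of rank one, Conjecture 6.16 is a variant in characteristic two, and Conjecture 7.3 concerns maximal isotropic subspaces of Hermitian spaces of odd dimension. Several cases are proved there, and those left open have a nontrivial valuation with residue characteristic two. More recently, Chin \cite{Chin} obtained valuated $\Delta$-matroids from all multiaffine stable polynomials over complex Puiseux series. That result lives in residue characteristic zero.

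Once the perturbation has rank two, the answer depends on the valuation.

\begin{example*}
The rational matrix
\[
\begin{pmatrix}5&-6&-1\\0&5&1\\1&-1&0\end{pmatrix}
=\begin{pmatrix}0&-3&-1\\3&0&1\\1&-1&0\end{pmatrix}+UU^T,
\qquad U=\begin{pmatrix}1&2\\1&-2\\0&0\end{pmatrix},
\]
has principal minors $5,5,0$ of size one, $25,1,1$ of size two, and determinant $4$. For the $5$-adic valuation, the vertices $\emptyset,13,23,123$ span a cell. This cell is a tetrahedron, so it has the forbidden edge $[\emptyset,123]$. We will see that the only obstruction is that $x^2+y^2$ has a nontrivial zero over $\Q_5$. For the $2$-adic or $3$-adic valuation, every skew-symmetric matrix plus $UU^T$ gives a valuated $\Delta$-matroid, for any $U\in\Q^{n\times 2}$.
\end{example*}

We call a form \emph{$\nu$-semidefinite} if, over the completion of $K$, all of its zeros lie in its radical. Over $\R$, the same condition describes the usual semidefinite forms. We prove the following.

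\begin{itemize}
\item Over any valued division ring, a form can be used to perturb Hermitian or skew-Hermitian matrices, always producing valuated $\Delta$-matroids, if and only if it is $\nu$-semidefinite (Theorem~\ref{thm:main}). Forms of rank zero give the main theorem of \cite{CCLV}, and forms of rank one give Conjectures 6.13 and 6.16.

\item In a polar space of Witt index at least three, all maximal isotropic subspaces give valuated $\Delta$-matroids if and only if the anisotropic part is $\nu$-semidefinite (Theorem~\ref{thm:polar}). This proves Conjecture 7.3. Over a complete or Henselian field it removes every restriction on the Witt index.

\item For a semisimple group over a complete field, split or not, each rational point of a flag variety induces a subdivision into Coxeter matroid polytopes (Theorem~\ref{thm:building}).

\item The real-valued valuated $\Delta$-matroids on $[n]$ form a fan of dimension $2^{n-1}+\Theta(2^n/n)$ (Theorem~\ref{thm:dim}). The previous bounds were $\frac12 2^n$ and $\frac{15}{16}2^n$ \cite[Theorem 5.2]{CCLV}.
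\end{itemize}

The proof in \cite{CCLV} factors Rayleigh differences of a determinantal polynomial. We use pivoting and a nonarchimedean Cauchy--Schwarz inequality instead. Sections~\ref{sec:cells}--\ref{sec:polar} are elementary, and only Section~\ref{sec:building} uses Bruhat--Tits theory.

\section{Cells of regular subdivisions}\label{sec:cells}

Let $X$ be the vertex set of a polytope in $\R^n$, and let $p:X\to\R\cup\{\infty\}$ take some finite value. For $w\in\R^n$, the minimizers of $p(x)+\langle w,x\rangle$ are the vertices of a \emph{cell} of the subdivision induced by $p$. Every cell arises in this way, and faces of cells are cells.

We identify $\{0,1\}^n$ with the subsets of $[n]$, write $p_S$ for the value at $S$, and abbreviate $\{i,j\}$ to $ij$. The \emph{length} of an edge $[S,T]$ is $|S\Delta T|$. Thus a valuated $\Delta$-matroid is a function that takes some finite value and has no edge of length three or more. This property is preserved by adding an affine function, by the symmetries $S\mapsto S\Delta T$, and by restricting to a face of the cube on which $p$ takes a finite value. The cells of such a restriction are cells of $p$.

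We need the usual principle that local minima are global; see \cite{Iwamasa} for a general treatment.

\begin{lemma}\label{lem:local}
Let $p$ be a valuated $\Delta$-matroid with $p_\emptyset=0$ and $p_S\ge0$ for $|S|\le2$. Then $p\ge0$.
\end{lemma}

\begin{proof}
Otherwise $c=\max_{S\ne\emptyset}(-p_S/|S|)$ is positive. The function $p_S+c|S|$ is nonnegative and vanishes at $\emptyset$ and at some other set, but at no set of size one or two. The resulting cell has an edge at $\emptyset$, and this edge has length at least three.
\end{proof}

\section{The dimension of the $\Delta$-Dressian}\label{sec:dim}

The \emph{$\Delta$-Dressian} $\DDr(n)$ is the set of valuated $\Delta$-matroids $p:\{0,1\}^n\to\R$. For the ordinary Dressian, dimension bounds are due to Joswig and Schr\"oter \cite{JS} and Pendavingh \cite{Pendavingh}. Our lower bound combines the construction of \cite[Theorem 5.2]{CCLV} with a code of distance four. Codes are used in the same way in \cite{JS}, following Knuth, and in \cite{FMN}.

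\begin{theorem}\label{thm:dim}
There is a constant $c$ such that, for all $n\ge1$,
\[
\Bigl(1+\frac1{2n}\Bigr)2^{n-1}\le\dim\DDr(n)\le\Bigl(1+\frac cn\Bigr)2^{n-1}.
\]
\end{theorem}

The $\Delta$-Dressian is a finite union of relatively open rational cones, one for each subdivision that occurs. A rational cone of dimension $d$ contains a point whose coordinates span a $d$-dimensional vector space over $\Q$. For the upper bound we therefore fix $p\in\DDr(n)$ and bound the dimension $\rho$ of the $\Q$-span of its values.

In this section $v+I$ denotes symmetric difference. Say that a set $J\subseteq[n]$ with $1\le|J|\le4$ \emph{determines} the vertex $v$ if $p_v$ lies in the $\Q$-span of $\{p_{v+I}:\emptyset\ne I\subseteq J\}$. For each $v$, choose a maximal family of pairwise disjoint sets determining $v$, and let $Z_v$ be its union. Every set determining $v$ then meets $Z_v$. Put $z_v=|Z_v|$ and $\theta=(15/16)^{1/4}$.

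\begin{lemma}\label{lem:random}
We have $\rho\le\sum_v\theta^{z_v}$.
\end{lemma}

\begin{proof}
Choose a vertex $o$ uniformly at random, and list the vertices by increasing distance from $o$, breaking ties arbitrarily. Call $v$ new if $p_v$ is not in the $\Q$-span of the earlier values. There are exactly $\rho$ new vertices. If $J$ determines $v$ and $J\subseteq v+o$, then $v$ is not new. The set $v+o$ is uniformly random, so for the disjoint sets $J$ making up $Z_v$ these events are independent. Each has probability at least $1/16$, and there are at least $z_v/4$ of them. Hence $v$ is new with probability at most $\theta^{z_v}$.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $|J|\le4$ and $J\cap Z_v=\emptyset$. If a cell contains $v$ and lies in the face $\{v+I:I\subseteq J\}$, then all of its vertices are within distance two of $v$.
\end{lemma}

\begin{proof}
Suppose $v$ were in the affine hull of the other vertices of the cell. It would be a rational affine combination of them, and $p$ is affine on the cell, so $J$ would determine $v$. This is impossible. Hence the cell is a pyramid with apex $v$, and $v$ is joined by an edge to every other vertex.
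\end{proof}

For each $v$, the function
\[
g^v(I)=p_{v+I}-p_v-\sum_{i\in I}(p_{v+i}-p_v)
\]
is a valuated $\Delta$-matroid vanishing on $\emptyset$ and on the singletons. Write $i\sim_v j$ if $i=j$ or $g^v(ij)\ge0$. Since $g^{v+i}(ij)=-g^v(ij)$,
\begin{equation}\label{eq:either}
i\sim_v j\quad\text{or}\quad i\sim_{v+i}j\qquad\text{for all }v,i,j.
\end{equation}

\begin{lemma}\label{lem:classes}
For every vertex $v$ the following hold.
\begin{enumerate}
\item The relation $\sim_v$ is an equivalence relation on $[n]\setminus Z_v$.
\item If $J$ consists of four elements of one class, then $J$ meets $Z_{v+i}$ for some $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g^v$. For (1), suppose $i,j,k\notin Z_v$ are distinct, with $g(ik),g(jk)\ge0>g(ij)$. Set
\[
w_i=w_j=-g(ij)/2,\qquad w_k=\max\bigl(0,\,g(ij)-g(ijk)\bigr).
\]
On subsets of $ijk$, the function $g(I)+\sum_{l\in I}w_l$ is nonnegative. It vanishes at $\emptyset$, at $ij$, and at one or both of $k$ and $ijk$. It is positive elsewhere. By Lemma~\ref{lem:apex} it cannot vanish at $ijk$. So its zeros form the triangle $\{\emptyset,k,ij\}$, which has an edge of length three. This contradiction proves transitivity.

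For (2), Lemma~\ref{lem:local} shows that $g\ge0$ on subsets of $J$. Let $s\ge0$ be the minimum of $g(I)/(|I|-1)$ over $I\subseteq J$ with $|I|\ge2$, attained at $I_0$. Then $g(I)-s(|I|-1)$ is nonnegative on subsets of $J$, and vanishes at $I_0$ and at the four singletons. Choose $i\in J$, outside $I_0$ if $I_0\ne J$. The vertices $v+i$ and $v+I_0$ lie in a common cell of this face, at distance at least three. Lemma~\ref{lem:apex}, applied at $v+i$, shows that $J$ meets $Z_{v+i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Put $\pi_v=\theta^{z_v}\in(0,1]$. Summing $\pi_u+\pi_v\le1+\pi_u\pi_v$ over the edges $\{u,v\}$ of the cube, and using Lemma~\ref{lem:random}, gives
\[
n\rho\le n2^{n-1}+\sum_{\{u,v\}}\pi_u\pi_v.
\]
For the upper bound we must show that the last sum is $O(2^n)$.

Call $(v,i)$ exceptional if $i\in Z_v$ or $z_v>n/4$. Each $v$ belongs to at most $4z_v$ exceptional pairs. The corresponding edges $\{v,v+i\}$ therefore contribute at most $\sum_v4z_v\theta^{z_v}=O(2^n)$.

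Now take an edge $\{v,v+i\}$ for which neither $(v,i)$ nor $(v+i,i)$ is exceptional. At least $n/2$ elements, including $i$, lie outside $Z_v\cup Z_{v+i}$. By \eqref{eq:either}, after possibly exchanging the two endpoints, $i$ lies in a class $E$ of $\sim_v$ with $|E|\ge n/4$. There are at most $4\cdot2^n$ such pairs $(v,E)$. So it suffices to bound the sum of $\pi_{v+i}$ over $i\in E$ with $i\notin Z_{v+i}$ by an absolute constant.

For an integer $s\ge0$, let $E_s=\{i\in E: i\notin Z_{v+i},\ z_{v+i}\le s\}$. Join $i,j\in E_s$ when $j\in Z_{v+i}$ or $i\in Z_{v+j}$. This graph has at most $s|E_s|$ edges, so by Tur\'an's theorem it has an independent set of size at least $|E_s|/(2s+1)$. By Lemma~\ref{lem:classes}(2) it has none of size four. Thus $|E_s|\le3(2s+1)$, and the sum in question is at most $\sum_{s\ge0}3(2s+1)\theta^s<\infty$.

For the lower bound, choose $r$ with $n\le2^r<2n$ and distinct $a_1,\dots,a_n\in\mathbb F_2^r$. Sort the even sets $S$ according to $\sum_{i\in S}a_i$, and let $\cC$ be a largest class. Then $|\cC|\ge2^{n-1}/(2n)$, and distinct members of $\cC$ are at distance at least four. Let $p$ take arbitrary values in $(0,1)$ on $\cC$, arbitrary values greater than $2$ on odd sets, and the value $0$ elsewhere.

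In a $3$-face, the average of $p$ over an antipodal pair exceeds $1$. Its average over the four even vertices, which have the same barycenter, is less than $1$. So there is no edge of length three. In a $4$-face, $\cC$ meets at most one of the four even antipodal pairs, and $p$ vanishes on the other three. Since $p\ge0$, there is no edge of length four. A subdivision of the cube with vertices in $\{0,1\}^n$ and no edges of length three or four has no longer edges \cite[Corollary 3.2]{CCLV}. Hence $p\in\DDr(n)$, and we have found a family of dimension $2^{n-1}+|\cC|$.
\end{proof}

\section{Representability via semidefinite matrices}\label{sec:matrices}

Let $K$ be a division ring with a nonarchimedean valuation $\nu:K\to\R\cup\{\infty\}$, possibly trivial, and put $|a|=e^{-\nu(a)}$. Let $a\mapsto\ov a$ be an involution, so that $\ov{ab}=\ov b\,\ov a$, and assume $|\ov a|=|a|$. If $K$ is commutative, the involution may be the identity. Vectors are rows, $A^*=\ov A^T$, and $A[S]$ is the principal submatrix of $A$ indexed by $S$. The valuation factors through the abelianization of $K^\times$, so it can be applied to Dieudonn\'e determinants. Thus $|\det M|$ is multiplicative, invariant under row and column additions and permutations, and zero exactly for singular $M$. The empty matrix has determinant $1$.

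To treat all types of forms and all characteristics together, we use the language of \cite{Bak,Tits}. Fix $\eps\in\{1,-1\}$ and a \emph{form parameter} $\Lambda$, that is, an additive subgroup of $K$ with
\[
\{a-\eps\ov a:a\in K\}\subseteq\Lambda\subseteq\{a\in K:a+\eps\ov a=0\},\qquad c\Lambda\ov c\subseteq\Lambda\quad(c\in K).
\]
Both extreme choices are allowed. The \emph{form} of $A\in K^{n\times n}$ is the pair
\[
h_A(x,y)=x(A+\eps A^*)y^*\in K,\qquad q_A(x)=xAx^*+\Lambda\in K/\Lambda.
\]
Dropping the subscript, we have $h(y,x)=\eps\ov{h(x,y)}$ and
\[
q(x+y)=q(x)+q(y)+h(x,y),\qquad h(x,x)=a+\eps\ov a\ \text{ for every }a\in q(x).
\]
A vector $x$ is \emph{singular} if $q(x)=0$, and it lies in the \emph{radical} if $h(x,\cdot)=0$. A matrix $B$ is \emph{alternating} if its form is zero. Equivalently, $B+\eps B^*=0$ and the diagonal entries of $B$ lie in $\Lambda$. For the largest $\Lambda$, this means skew-Hermitian when $\eps=1$ and Hermitian when $\eps=-1$.

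The form extends to the completion $\widehat K$, with the closure $\widehat\Lambda$ as form parameter. We call $A$ \emph{$\nu$-semidefinite} if every singular vector of $\widehat K^n$ lies in the radical. When $h_A$ is nondegenerate, this says that $q_A$ has no nontrivial zero over $\widehat K$.

\begin{theorem}\label{thm:main}
For $C\in K^{r\times r}$, the following are equivalent.
\begin{enumerate}
\item The matrix $C$ is $\nu$-semidefinite.
\item For every $n$, every $U\in K^{n\times r}$ and every alternating $B\in K^{n\times n}$, the function
\[
S\mapsto\nu\bigl(\det(B+UCU^*)[S]\bigr)
\]
is a valuated $\Delta$-matroid.
\item Statement (2) holds for $n=3$.
\end{enumerate}
In particular, the principal minors of a $\nu$-semidefinite matrix give a valuated $\Delta$-matroid.
\end{theorem}

The proof uses three lemmas. The inequality in the first is classical for anisotropic forms over complete fields; see Springer \cite{Springer} and Bruhat--Tits \cite[\S10.1]{BT72}.

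\begin{lemma}\label{lem:CS}
For $A\in K^{n\times n}$ with form $(h,q)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The matrix $A$ is $\nu$-semidefinite.
\item[(b)] We have $|h(x,y)|^2\le|a||b|$ for all $x,y\in K^n$, $a\in q(x)$ and $b\in q(y)$.
\item[(c)] There are no $x,y\in K^n$, $a\in q(x)$ and $b\in q(y)$ with $h(x,y)=1$ and $|a|,|b|<1$.
\end{enumerate}
If they hold, then $B+UAU^*$ is $\nu$-semidefinite for every $U$ and every alternating $B$.
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b). Suppose (b) fails. Rescaling $x$, we may assume $h(x,y)=1$ and $|a||b|<1$. The map $t\mapsto-\ov a-t\,\ov b\,\ov t$ preserves the ball $|t|\le|a|$ in $\widehat K$, and has Lipschitz constant at most $|a||b|$ there. Its fixed point satisfies
\begin{equation}\label{eq:root}
a+\ov t+tb\ov t=0,\qquad |t|\le|a|.
\end{equation}
So $x+ty$ is singular. But $h(x+ty,y)=1+t(b+\eps\ov b)\ne0$, since the second term has absolute value less than one. Hence (a) fails.

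(b) $\Rightarrow$ (c) is clear.

(c) $\Rightarrow$ (a). Suppose $z\in\widehat K^n$ is singular and not in the radical. Choose $u$ with $h(z,u)=1$, take $d\in q(u)$, and put $z'=u-dz$. Then $q(z')=d-\eps\ov d+\widehat\Lambda=0$, and $h(z,z')=1$ because $h(z,z)=0$. Approximate $z,z'$ by $x,y\in K^n$, and multiply $x$ by the scalar $h(x,y)^{-1}$, which is close to $1$. Now $h(x,y)=1$, while $xAx^*$ and $yAy^*$ are close to $\widehat\Lambda$, hence to $\Lambda$. So (c) fails.

The last assertion follows from (b), as the form of $B+UAU^*$ is the pullback of the form of $A$ along $x\mapsto xU$.
\end{proof}

The next lemma is a signed version of Tucker's principal pivot transform.

\begin{lemma}\label{lem:pivot}
Let $A$ be $\nu$-semidefinite, put $p_S=\nu(\det A[S])$, and suppose $p_T<\infty$. There is a $\nu$-semidefinite $A'$ with $\nu(\det A'[S])=p_{S\Delta T}-p_T$ for all $S$.
\end{lemma}

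\begin{proof}
Consider an $n\times2n$ matrix $(X\ Y)$, with columns $X_i$ and $Y_i$. Its \emph{$S$-minor} is the determinant of the columns $X_i$ for $i\in S$ and $Y_i$ for $i\notin S$. The \emph{swap} at $i$ replaces $(X_i,Y_i)$ by $(\eps Y_i,X_i)$. Up to sign, it exchanges the $S$-minor with the $(S\Delta i)$-minor. It also changes $XY^*$ by $\eps M^*-M$, where $M=X_iY_i^*$, and this matrix is alternating.

Start from $(A\ I)$, whose $S$-minor has valuation $p_S$, and swap at every $i\in T$ to obtain $(X\ Y)$. Then $XY^*-A$ is alternating and $\nu(\det Y)=p_T$. The matrix
\[
A'=Y^{-1}X=Y^{-1}(XY^*)(Y^{-1})^*
\]
is $\nu$-semidefinite by Lemma~\ref{lem:CS}. The formula follows from $(A'\ I)=Y^{-1}(X\ Y)$.
\end{proof}

The following estimates are immediate when $K$ is commutative.

\begin{lemma}\label{lem:det}
Let $M=(m_{ij})$ be a nonempty square matrix over $K$.
\begin{enumerate}
\item If $|m_{ij}|<s_it_j$ for all $i,j$, where $s_i,t_j>0$, then $|\det M|<\prod_is_it_i$.
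\item If all $|m_{ij}|\le1$, then $|\det M|\le1$, with equality exactly when the reduction of $M$ is invertible over the residue division ring.
\item If $M$ has size two, then $|m_{12}||m_{21}|\le\max(|\det M|,|m_{11}||m_{22}|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assume $M\neq0$ and eliminate using an entry that maximizes $|m_{ij}|/(s_it_j)$. The entries of the Schur complement obey the same bounds, so induction applies. For (2), if no entry is a unit, then the reduction is zero and (1) applies. Otherwise eliminate using a unit entry, which commutes with reduction, and use induction. For (3), if $m_{12}\ne0$ then $|\det M|=|m_{12}|\,|m_{21}-m_{22}m_{12}^{-1}m_{11}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (2). By Lemma~\ref{lem:CS}, $A=B+UCU^*$ is $\nu$-semidefinite. Suppose $p_S=\nu(\det A[S])$ has an edge of length at least three. By Lemma~\ref{lem:pivot} we may assume that the edge is $[\emptyset,R]$. There is then $w\in\R^n$ such that $p_S+\sum_{i\in S}w_i\ge0$, with equality only for $S=\emptyset$ and $S=R$. Putting $s_i=e^{w_i/2}$, we get
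\[
|\det A[R]|=\prod_{i\in R}s_i^2,\qquad |\det A[S]|<\prod_{i\in S}s_i^2\quad(S\ne\emptyset,R).
\]
Since $|R|\ge3$, the strict inequality holds for sets of size one and two. Thus $|a_{ii}|<s_i^2$ for all $i$. For $i\ne j$, Lemma~\ref{lem:det}(3) and Lemma~\ref{lem:CS}(b), applied to standard basis vectors, give
\[
|a_{ij}||a_{ji}|<s_i^2s_j^2,\qquad |a_{ij}+\eps\ov{a_{ji}}|<s_is_j.
\]
By the first inequality, one of $|a_{ij}|$ and $|a_{ji}|$ is less than $s_is_j$. By the second, so is the other. Lemma~\ref{lem:det}(1) now gives $|\det A[R]|<\prod_{i\in R}s_i^2$, a contradiction.

(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1). Suppose $C$ is not $\nu$-semidefinite. By Lemma~\ref{lem:CS} there are $x,y\in K^r$, $a\in q_C(x)$ and $b\in q_C(y)$ with $h_C(x,y)=1$ and $|a|,|b|<1$. Let $U$ have rows $x,y,0$, and let
\[
A=\begin{pmatrix}a&1&-\eps\\0&b&1\\1&-\eps&0\end{pmatrix}.
\]
Then $A+\eps A^*=U(C+\eps C^*)U^*$, and the diagonals of $A$ and $UCU^*$ agree modulo $\Lambda$. So $B=A-UCU^*$ is alternating. By Lemma~\ref{lem:det}(2), $\nu(\det A[S])$ is zero for $S\in\{\emptyset,13,23,123\}$ and positive otherwise. These four points are affinely independent, so $[\emptyset,123]$ is an edge.
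\end{proof}

\subsection{Two criteria and the rank one conjectures}

Semidefiniteness can often be checked without completing $K$.

\begin{proposition}\label{prop:criteria}
A matrix $A\in K^{n\times n}$ is $\nu$-semidefinite in each of the following cases.
\begin{enumerate}
\item The matrix $A+\eps A^*$ has rank at most one.
\item Every singular vector of $K^n$ lies in the radical, and either $K$ is complete, or $K$ is commutative and the fixed field $F$ of the involution is Henselian.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), the radical has codimension at most one in $\widehat K^n$. A singular vector $z$ outside it would span $\widehat K^n$ together with the radical. As $h(z,z)=0$, this forces $h(z,\cdot)=0$, a contradiction.

In case (2), the proof of Lemma~\ref{lem:CS} establishes (b) provided that \eqref{eq:root} can be solved in $K$ whenever $|a||b|<1$. We have solved it when $K$ is complete. In the Henselian case, the polynomial
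\[
a\ov ab\ov b\,X^2-(1-a\ov b-\ov ab)X+1\in F[X]
\]
reduces to $1-X$, so it has a root $X\in F$ with $|X|=1$. Put $N=a\ov aX$ and $t=-\ov a-N\ov b$. Then $t\ov t=a\ov a+(a\ov b+\ov ab)N+b\ov bN^2=N$, and \eqref{eq:root} follows.
\end{proof}

\begin{corollary}\label{cor:conj}
If $A+A^*$ or $A-A^*$ has rank at most one, then $S\mapsto\nu(\det A[S])$ is a valuated $\Delta$-matroid. In particular, Conjectures 6.13 and 6.16 of \cite{CCLV} hold.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:criteria}(1) with Theorem~\ref{thm:main}. In Conjecture 6.13, $A=B+C$ with $B$ skew-Hermitian and $C$ Hermitian of rank one, so $A+A^*=2C$. In Conjecture 6.16, $K$ is a field of characteristic two and $A=B+\omega C$, where $B$ and $C$ are Hermitian, $C$ has rank one, and $\ov\omega=\omega+1$. Here $A+A^*=C$.
\end{proof}

The determinantal version \cite[Theorem 6.2]{CCLV} extends in the same way.

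\begin{corollary}
Let $K$ be commutative, let $A\in K^{r\times r}$ be $\nu$-semidefinite, and let $V\in K^{r\times n}$. If $\det(A+V\operatorname{diag}(x_1,\dots,x_n)V^*)=\sum_Sc_Sx^S$ is nonzero, then $S\mapsto\nu(c_S)$ is a valuated $\Delta$-matroid.
\end{corollary}

\begin{proof}
The matrix $M=\left(\begin{smallmatrix}A&V\\-\eps V^*&0\end{smallmatrix}\right)$ differs from $A\oplus0$ by an alternating matrix, so it is $\nu$-semidefinite. By the Schur complement formula, $\pm c_S$ is the principal minor of $M$ on the first $r$ indices together with the indices $r+i$ for $i\in S$. These index sets form a face of the cube.
\end{proof}

\subsection{Examples}

\begin{example}
Take $K=\Q$ with the $\ell$-adic valuation, $\eps=1$, $\Lambda=0$ and $C=I_2$. The form $x^2+y^2$ is $\nu$-semidefinite exactly when $-1$ is not a square in $\Q_\ell$, that is, when $\ell\not\equiv1\pmod4$. This accounts for the example in the introduction, which shows that rank one cannot be replaced by rank two in Corollary~\ref{cor:conj}.
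\end{example}

\begin{example}
One field for which the hypothesis $|\ov a|=|a|$ cannot be dropped is given in \cite[Example 6.8]{CCLV}. In fact the hypothesis is always necessary. Suppose $|a|>|\ov a|$, and let $A$ be the Hermitian $3\times3$ matrix with zero diagonal and $a_{12}=a_{23}=a_{31}=a$. Then $a^{-1}A$ reduces to the matrix of a $3$-cycle. By Lemma~\ref{lem:det}(2), $\nu(\det A[S])-|S|\nu(a)$ is minimized exactly at $\emptyset$ and $123$.
\end{example}

\section{Representability via polar spaces}\label{sec:polar}

We keep the notation of Section~\ref{sec:matrices}. Let $C\in K^{r\times r}$ be \emph{anisotropic}, meaning that $q_C(z)\ne0$ for all nonzero $z\in K^r$. Equip $V=K^n\oplus K^n\oplus K^r$ with the form
\[
q(x,y,z)=xy^*+q_C(z),\qquad h\bigl((x,y,z),(x',y',z')\bigr)=xy'^*+\eps yx'^*+h_C(z,z').
\]
A subspace is \emph{isotropic} if both $q$ and $h$ vanish on it. By Witt's theorem the maximal isotropic subspaces have dimension $n$, the \emph{Witt index}. Every nondegenerate finite-dimensional pseudo-quadratic space has such a decomposition \cite[\S8]{Tits}. This includes the three kinds of spaces over a field considered in \cite[\S7]{CCLV}:
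\begin{itemize}
\item symplectic spaces, with trivial involution, $\eps=-1$, $\Lambda=K$ and $r=0$;
\item quadratic spaces, with trivial involution, $\eps=1$ and $\Lambda=0$;
\item Hermitian spaces, with nontrivial involution, $\eps=1$ and $\Lambda=\{a:\ov a=-a\}$.
\end{itemize}
In the last case a Hermitian matrix $H$ equals $C+C^*$ for $C=\omega H$, where $\omega+\ov\omega=1$.

Write a maximal isotropic subspace $L$ as the row space of a matrix $(X\ Y\ Z)$ with $n$ rows. Let $p_S(L)$ be the valuation of the $S$-minor of $(X\ Y)$, as defined in the proof of Lemma~\ref{lem:pivot}. A change of basis of $L$ adds a constant to $p(L)$. Theorem 7.2 of \cite{CCLV} shows that $p(L)$ is a valuated $\Delta$-matroid for symplectic spaces, for quadratic spaces with $r\le1$, and for Hermitian spaces with $r=0$.

\begin{theorem}\label{thm:polar}
If $C$ is $\nu$-semidefinite, then $p(L)$ is a valuated $\Delta$-matroid for every maximal isotropic subspace $L$ of $V$. For $n\ge3$ the converse holds.
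\end{theorem}

\begin{proof}
The swap $(x_i,y_i)\mapsto(\eps y_i,x_i)$ preserves $q$ and $h$, and changes $p(L)$ by a symmetry of the cube. We first show that, after swaps, $Y$ is invertible. Choose a largest linearly independent set of coordinate functions on $L$ among the $x_i$ and $y_i$, using at most one for each $i$. After swapping and renumbering, it is $y_1,\dots,y_k$.

If $k<n$, some nonzero $u=(x,y,z)\in L$ has $y_1=\dots=y_k=0$. By maximality, $x_j=y_j=0$ for $j>k$. Then $q_C(z)=q(u)=0$, so $z=0$. For every $u'=(x',y',z')\in L$ we now have
\[
0=h(u,u')=\sum_{i\le k}x_i\ov{y_i'}.
\]
Since $(y_1',\dots,y_k')$ can be arbitrary, $x=0$. Thus $u=0$, a contradiction.

We may therefore assume that $L$ is the row space of $(A\ I\ U)$, so that $p_S(L)=\nu(\det A[S])$. Such a row space is isotropic exactly when $B=A+UCU^*$ is alternating. Now $A=B+U(-C)U^*$, and $-C$ is $\nu$-semidefinite exactly when $C$ is. Both assertions follow from Theorem~\ref{thm:main}. For the converse with $n>3$, pad the matrices $B$ and $U$ of a counterexample with zeros.
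\end{proof}

Proposition~\ref{prop:criteria} gives the following at once. Case (1) contains Conjecture 7.3 of \cite{CCLV}.

\begin{corollary}
The function $p(L)$ is a valuated $\Delta$-matroid for every maximal isotropic subspace $L$ in each of the following cases.
\begin{enumerate}
\item We have $\dim V\le2n+1$.
\item The division ring $K$ is complete, for instance trivially valued.
\item The ring $K$ is commutative and the fixed field of the involution is Henselian.
\end{enumerate}
\end{corollary}

\section{Representability via buildings}\label{sec:building}

The cube is an orbit polytope of the Weyl group of type $B_n$. A subset of a Weyl group orbit is a \emph{Coxeter matroid} if every edge of its convex hull is parallel to a root. Gelfand and Serganova obtained Coxeter matroids from points of flag varieties, and the construction extends to spherical buildings \cite[Chapters 6 and 7]{BGW}. Valuated versions are studied in \cite{BEZ} for flags of type $A$, and in \cite{GKL} for minuscule representations. For a split group, the theorem below can be deduced by applying the Gelfand--Serganova theorem to initial degenerations. Our concern is with groups that are not split, such as the unitary and orthogonal groups arising in Section~\ref{sec:polar}.

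Let $F$ be a field, complete for a nontrivial valuation $\nu$. Let $\mathbf G$ be a connected semisimple group over $F$, with maximal split torus $\mathbf T$, relative root system $\Phi$ and Weyl group $W$. Write $G$, $Z$, $N$ and $U_\alpha$ for the $F$-points of $\mathbf G$, of the centralizer and normalizer of $\mathbf T$, and of the root groups. Give $\A=X^*(\mathbf T)\otimes\R$ a $W$-invariant inner product. For an open Weyl chamber $D$, let $U_D$ be generated by the $U_\alpha$ with $\alpha$ positive on $D$. The Bruhat decomposition says that $G=U_DNU_{D'}$ for any chambers $D$ and $D'$.

The group $G$ has a Bruhat--Tits building $\cB$. For classical and quasi-split groups this is proved in \cite{BT72,BT84}, and the remaining cases are settled in \cite{MSV,Struyve}. We use the following standard properties \cite[\S\S6--7]{BT72}, with the origin of $\A$ placed at a special point.
\begin{enumerate}
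\item[(B1)] The building $\cB$ is a CAT(0) space containing $\A$, and $G$ acts on it by isometries. The group $N$ acts on $\A$ by affine maps, with linear parts given by $N\to W$. Each element of $W$ has a representative fixing $0$. An element $z\in Z$ acts by a translation $t$, with $\langle\psi|_{\mathbf T},t\rangle=-\nu(\psi(z))$ for every $F$-rational character $\psi$ of the centralizer.
\item[(B2)] Each $u\in U_\alpha$ fixes pointwise a half-space $\{y\in\A:\langle\alpha,y\rangle\ge c\}$.
\item[(B3)] (Iwasawa decomposition.) Given $y\in\A$ and chambers $D,D'$, each $g\in G$ can be written as $knu$, where $n\in N$, $u\in U_{D'}$, and $k$ fixes all points of $y+D$ sufficiently close to $y$.
\end{enumerate}

Let $V$ be a finite-dimensional representation of $\mathbf G$ over $F$. Let $\chi\ne0$ be a weight of $\mathbf T$ whose weight space is a line $Fv$, and assume that all weights of $V$ lie in $\conv(W\chi)$. For example, $V$ can be any irreducible representation whose highest weight line is defined over $F$. The orbit of $Fv$ is the set of rational points of a flag variety. For $\mu\in W\chi$ choose $n_\mu\in N$ that fixes $0$ and sends $\chi$ to $\mu$, and put $v_\mu=n_\mu v$. For $x\in V$, let $x_\mu v_\mu$ be the component of $x$ of weight $\mu$.

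\begin{theorem}\label{thm:building}
For every $x\in F^\times Gv$, the function $\mu\mapsto\nu(x_\mu)$ on $W\chi$ takes a finite value, and every edge of its subdivision is parallel to a root. Thus all cells are Coxeter matroid polytopes.
\end{theorem}

The idea is to identify the tropical polynomial of $x$ with a Busemann function on $\cB$, restricted to $\A$.

\begin{lemma}\label{lem:busemann}
There is a function $b:F^\times Gv\times\cB\to\R$, continuous and concave in the second variable, such that
\[
b(gx,g\xi)=b(x,\xi),\qquad b(cv_\mu,y)=\nu(c)+\langle\mu,y\rangle
\]
for all $g\in G$, $c\in F^\times$, $\mu\in W\chi$ and $y\in\A$.
\end{lemma}

\begin{proof}
If $\langle\alpha,\chi\rangle\ge0$, then $\chi+k\alpha$ is too long to be a weight for $k\ge1$, so $U_\alpha$ fixes $v$. Let $P$ be generated by $Z$ and these $U_\alpha$. Then $P$ is the full stabilizer of $Fv$. Indeed, write an element of the stabilizer as $unu'$, with $u,u'\in U_D$ and $\chi\in\ov D$. Its value on $v$ has a nonzero component of weight $n\chi$, so $n\chi=\chi$. The image of $n$ in $W$ is then a product of reflections in roots orthogonal to $\chi$, and hence $n\in P$.

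Define
\[
\beta(\xi)=\|\chi\|\lim_{t\to\infty}\bigl(t\|\chi\|-d(\xi,t\chi)\bigr).
\]
This is a negative multiple of a Busemann function. It is continuous and concave, and $\beta(y)=\langle\chi,y\rangle$ on $\A$. Busemann functions of asymptotic rays differ by a constant; see \cite[II.8.20]{BH}, applied to the metric completion of $\cB$. We claim that
\[
\beta(g^{-1}\xi)=\beta(\xi)+\nu(c)\qquad\text{whenever }gv=cv.
\]
It is enough to check generators of $P$. For $g\in Z$, the two sides differ by a constant, which is zero on $\A$ by (B1). For $g\in U_\alpha$ with $\langle\alpha,\chi\rangle\ge0$, we have $c=1$, and $g$ fixes a ray in direction $\chi$ by (B2). So $g$ preserves $\beta$.

By the claim, $b(cgv,\xi)=\nu(c)+\beta(g^{-1}\xi)$ is well defined. It has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:building}]
On $\A$, put $f(y)=b(x,y)$ and $f_\mu(y)=\nu(x_\mu)+\langle\mu,y\rangle$. Since $f$ is concave, an affine function that agrees with $f$ on a nonempty open set bounds $f$ from above. We will show that $f=\min_\mu f_\mu$.

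Given $\mu\in W\chi$, choose $D$ with $\mu\in\ov D$, and call the roots that are positive on $D$ positive. The Bruhat decomposition gives $x=cuv_\lambda$, with $c\in F^\times$, $u\in U_{-D}$ and $\lambda\in W\chi$. Every weight occurring in $uv_\lambda-v_\lambda$ is $\lambda$ minus a nonempty sum of positive roots. Hence $x_\lambda=c\ne0$, which proves the first assertion. By (B2), $u$ fixes a translate of $-D$ pointwise, and there $f=f_\lambda$ by Lemma~\ref{lem:busemann}. Also, $\mu-\lambda$ is a nonnegative combination of positive roots, because $\mu$ is dominant. We draw two conclusions.
\begin{enumerate}
\item[(i)] If $x_\mu\ne0$, then $\lambda-\mu$ is also such a combination, so $\lambda=\mu$. Therefore $f\le f_\mu$ for every $\mu$.
\item[(ii)] Suppose $f$ agrees on a nonempty open set with an affine function $\ell$ of gradient $\mu$. Then $f\le\ell$, so $\langle\lambda-\mu,\cdot\rangle$ is bounded above on a translate of $-D$. This forces $\lambda=\mu$. Now $\ell$ and $f_\mu$ are parallel upper bounds for $f$, and each touches $f$, so $\ell=f_\mu$.
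\end{enumerate}

Let $y\in\A$, and let $D$ be any chamber. Applying (B3) with $\chi\in\ov{D'}$, we can write $x=ckv_\mu$ for some $c\in F^\times$ and $\mu\in W\chi$, where $k$ fixes the part of $y+D$ near $y$. There $f$ is affine with gradient $\mu$, by Lemma~\ref{lem:busemann}, so it equals $f_\mu$ by (ii). By continuity $f(y)=f_\mu(y)$. Together with (i), this gives $f=\min_\mu f_\mu$.

Finally, let $[\mu,\mu']$ be an edge of the subdivision. Choose $y$ at which the minimum is attained exactly by $\mu$ and $\mu'$. Near $y$ we have $f=\min(f_\mu,f_{\mu'})$. We have just seen that $f$ is affine near $y$ on each cone $y+D$. So the hyperplane $(\mu-\mu')^\perp$ meets no open chamber. It lies in the union of the finitely many root hyperplanes, and hence equals one of them.
\end{proof}

\begin{remark}
If $F$ is not complete but $\mathbf T$ remains a maximal split torus over $\widehat F$, then Theorem~\ref{thm:building} still applies, by extending scalars. This condition plays the role of $\nu$-semidefiniteness. Theorem~\ref{thm:polar} is a converse for maximal isotropic subspaces; we do not prove a converse for general flag varieties.
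\end{remark}

\begin{thebibliography}{99}

\bibitem{Bak} A.~Bak. \emph{$K$-theory of forms}. Ann. of Math. Stud. 98, Princeton University Press, 1981.

\bibitem{BGW} A.~V. Borovik, I.~M. Gelfand, and N.~White. \emph{Coxeter matroids}. Progr. Math. 216, Birkh\"auser, 2003.

\bibitem{Bouchet} A.~Bouchet. Representability of $\triangle$-matroids. In \emph{Combinatorics (Eger, 1987)}, pages 167--182. North-Holland, 1988.

\bibitem{Branden} P.~Br\"and\'en. Polynomials with the half-plane property and matroid theory. \emph{Adv. Math.}, 216:302--320, 2007.

\bibitem{BEZ} M.~Brandt, C.~Eur, and L.~Zhang. Tropical flag varieties. \emph{Adv. Math.}, 384:107695, 2021.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{BT72} F.~Bruhat and J.~Tits. Groupes r\'eductifs sur un corps local, I. \emph{Publ. Math. IH\'ES}, 41:5--251, 1972.

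\bibitem{BT84} F.~Bruhat and J.~Tits. Groupes r\'eductifs sur un corps local, II. \emph{Publ. Math. IH\'ES}, 60:5--184, 1984.

\bibitem{CCLV} N.~Cheung, T.~Chin, G.~Liu, and C.~Vinzant. Valuated delta matroids and principal minors of Hermitian matrices. arXiv:2507.16275, 2025.

\bibitem{Chin} T.~Chin. Oriented and valuated delta matroids from stable polynomials. arXiv:2609.13501, 2026.

\bibitem{DW92} A.~W.~M. Dress and W.~Wenzel. Valuated matroids. \emph{Adv. Math.}, 93:214--250, 1992.

\bibitem{FMN} D.~Funk, D.~Mayhew, and S.~D. Noble. How many delta-matroids are there? \emph{European J. Combin.}, 69:149--158, 2018.

\bibitem{GKL} A.~Gross, K.~K\"uhn, and D.~Luber. Minuscule Coxeter Dressians. arXiv:2512.09703, 2025.

\bibitem{Iwamasa} Y.~Iwamasa. Towards discrete convex analysis over classical root systems. arXiv:2608.16090, 2026.

\bibitem{JS} M.~Joswig and B.~Schr\"oter. Matroids from hypersimplex splits. \emph{J. Combin. Theory Ser. A}, 151:254--284, 2017.

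\bibitem{MSV} B.~M\"uhlherr, K.~Struyve, and H.~Van Maldeghem. Descent of affine buildings, I. Large minimal angles. \emph{Trans. Amer. Math. Soc.}, 366, 2014. arXiv:1201.4245.

\bibitem{Pendavingh} R.~Pendavingh. Bounds on the number of cells and the dimension of the Dressian. arXiv:2408.09466, 2024.

\bibitem{Rincon} F.~Rinc\'on. Isotropical linear spaces and valuated Delta-matroids. \emph{J. Combin. Theory Ser. A}, 119:14--32, 2012.

\bibitem{Springer} T.~A. Springer. Quadratic forms over fields with a discrete valuation, I. \emph{Indag. Math.}, 17:352--362, 1955.

\bibitem{Struyve} K.~Struyve. Descent of affine buildings, II. Minimal angle $\pi/3$ and exceptional quadrangles. \emph{Trans. Amer. Math. Soc.}, 366, 2014. arXiv:1201.4248.

\bibitem{Tits} J.~Tits. \emph{Buildings of spherical type and finite BN-pairs}. Lecture Notes in Math. 386, Springer, 1974.

\bibitem{Wenzel} W.~Wenzel. Pfaffian forms and $\Delta$-matroids. \emph{Discrete Math.}, 115:253--266, 1993.

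\end{thebibliography}

\end{document}
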